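\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[lemma]{Remark}

\title[Turbulent dynamos by a linear argument]{Turbulent Dynamos on Bounded Domains by a Linear Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Nin, Faraco, Lindberg and Mengual proved that every smooth bounded domain in $\R^3$ carries a fast dynamo with velocity in $L^1_tW^{1,p}$ and magnetic fields in $L^p_tC^m$, for all finite $p$ and $m$. We give a short proof of this theorem and of the $H$-principle behind it. The velocity is selected first, by Baire's theorem, through a property that does not involve the diffusivity. The magnetic field is then the sum of a series, as in the proof of the open mapping theorem. No parameters have to be balanced against each other. As a by-product, one velocity serves all coarse-grained magnetic fields, and the magnetic energy exceeds any prescribed profile at almost every time.
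\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This note has two purposes: (i) to give a simpler proof of the main theorem of Del Nin, Faraco, Lindberg and Mengual \cite[Theorem 1.3]{DFLM}, together with the $H$-principle \cite[Theorem 1.7]{DFLM} from which it follows, and (ii) to record the stronger conclusions that this proof gives at no extra cost.

\subsection{Kinematic dynamos}
A magnetic field $B$ carried by an incompressible conducting fluid, with given velocity $u$ and magnetic diffusivity $\epsilon\geq0$, evolves according to
\begin{equation}\label{dynamo}\tag{dynamo}
\partial_tB=\nabla\times(u\times B)+\epsilon\Delta B,
\qquad
\nabla\cdot u=\nabla\cdot B=0.
\end{equation}
The fast dynamo problem asks for a velocity that makes the energy $\mathcal{E}(B):=\frac12\|B\|_{L^2}^2$ grow exponentially, at a rate that stays positive as $\epsilon\to0$; see \cite{AK,CG} for background.

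On $\T^3$ the problem has recently been solved with regular velocities. Lipschitz examples were found by Coti Zelati, Sorella and Villringer \cite{CSV1} and by Niebel \cite{Niebel}, a smooth random example by Rowan \cite{Rowan}, and a smooth autonomous one in \cite{CSV2}. In those works the solution is unique, and the difficulty is dynamical. The result of \cite{DFLM} is of a different kind. The domain and the speed of growth are arbitrary, but the velocity is not Lipschitz and the growing field is one weak solution among many. This is also our setting.

\subsubsection{Weak solutions on bounded domains}
Throughout, $\Omega\subset\R^3$ is a smooth bounded domain with outer normal $\nu$, and we impose
\begin{equation}\label{bc}
u\cdot\nu=0,\qquad B\cdot\nu=0,\qquad(\nabla\times B)\times\nu=0\qquad\text{on }\partial\Omega.
\end{equation}
We write $C^m=C^m(\bar\Omega)$, and $L^2_\sigma$ for the divergence-free fields in $L^2(\Omega)$ that are tangent to $\partial\Omega$. The $L^2(\Omega)$ product is $\langle\cdot,\cdot\rangle$, and $\fint$ denotes an average. Velocities and magnetic fields will belong to
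\[
X:=\bigcap_{p<\infty}L^1_t(W^{1,p}\cap L^2_\sigma),
\qquad
Y:=\bigcap_{p<\infty,\ m\in\N}L^p_t(C^m\cap L^2_\sigma),
\]
respectively. As in \cite{DFLM}, integrability in time is required on $(0,T)$ for every $T<\infty$. The same spaces over a bounded interval $I$ are denoted by $X(I)$ and $Y(I)$. Given $u$ and $\epsilon$, we set
\[
W_I(B;\varphi):=\int_I\int_\Omega\Big(B\cdot\partial_t\varphi+(u\times B-\epsilon\nabla\times B)\cdot\nabla\times\varphi\Big)\dif x\dif t.
\]

\begin{defi}[Weak solutions]\label{def:weak}
Let $u\in X$ and $B^\circ\in L^2_\sigma$. Suppose that $B\in Y$ satisfies \eqref{bc} for a.e.~$t$, that $u\times B\in L^1_tL^1$, and that $\fint_0^T\|B-B^\circ\|_{L^2}\dif t\to0$ as $T\to0$. We call $B$ a \emph{weak solution} of \eqref{dynamo} with datum $B^\circ$ if
\begin{equation}\label{weak}
W_{(0,\infty)}(B;\varphi)+\langle B^\circ,\varphi(0)\rangle=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\bar\Omega)$. We call it an \emph{interior solution} if \eqref{weak} holds for all $\varphi\in C_c^\infty([0,\infty)\times\Omega)$.
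\end{defi}

The second notion is needed only because of the space $\mathcal{H}:=\{h\in L^2_\sigma:\nabla\times h=0\}$ of Neumann fields; see Remark~\ref{rem:flux}. This space is finite-dimensional, consists of smooth fields, and is trivial when $\Omega$ is simply connected \cite{ABDG}.

\subsubsection{Fast dynamos}
Let $\bar\gamma(\epsilon)$ be the supremum of the rates $\gamma$ for which there are weak solutions such that the set $\{t:\mathcal{E}(B(t))\geq e^{\gamma t}\}$ has lower asymptotic density arbitrarily close to $1$. In the terminology of \cite{DFLM}, $u$ is an \emph{almost sure (a.s.)~fast dynamo} if $\liminf_{\epsilon\to0}\bar\gamma(\epsilon)>0$.

\begin{thm}[Fast dynamos]\label{thm:main}
On every smooth bounded domain $\Omega\subset\R^3$ there is a velocity $u\in X$ with the following property. For every smooth $\Gamma:[0,\infty)\to(0,\infty)$ and every $\epsilon\geq0$ there is a weak solution $B^\epsilon\in Y$, whose datum is smooth and independent of $\epsilon$, such that
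\[
\mathcal{E}(B^\epsilon(t))\geq\Gamma(t)\qquad\text{for a.e. }t>0.
\]
In particular, $\bar\gamma(\epsilon)=\infty$ for all $\epsilon\geq0$, and $u$ is an a.s.~fast dynamo.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof:main}.
\end{proof}

This contains \cite[Theorem 1.3]{DFLM}, where the growth is obtained outside a set of times of asymptotic density zero.

\subsubsection{Turbulent dynamos}
The space $L^2_\sigma$ has an orthonormal basis of fields $B_k$ that satisfy \eqref{bc} and $\nabla\times\nabla\times B_k=\lambda_kB_k$, and those with $\lambda_k=0$ span $\mathcal{H}$ \cite[Appendix A]{FL}. They are smooth on $\bar\Omega$ by div-curl regularity \cite[Corollary 2.15]{ABDG}. The energy in the $k$th mode is $\mathcal{E}_k(B):=\frac12\langle B,B_k\rangle^2$, and a dynamo is called \emph{turbulent} if infinitely many modes grow exponentially.

\begin{thm}[Turbulent dynamos]\label{thm:turbulent}
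The velocity in Theorem~\ref{thm:main} can be chosen so that the following also holds. Let $K\subset\{k:\lambda_k>0\}$, and let $\Gamma$ be as above with $\Gamma(t)\to\infty$. For every $\epsilon\geq0$ there is a weak solution $B^\epsilon\in Y$ such that, as $t\to\infty$ outside a null set,
\[
\frac{\mathcal{E}_k(B^\epsilon(t))}{\Gamma(t)}\to c_k^2>0\quad\text{if }k\in K,
\qquad\qquad
\mathcal{E}_k(B^\epsilon(t))\to0\quad\text{if }k\notin K.
\]
The datum, the constants $c_k$ and the rates of convergence do not depend on $\epsilon$. For an arbitrary $K\subset\N$ the same holds with interior solutions.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof:main}.
\end{proof}

As in the proof of \cite[Theorem 1.5]{DFLM}, the absence of growth outside $K$ is a property of the solution constructed, not of all solutions.

\subsection{The $H$-principle}
Both theorems follow from an approximation result. By a \emph{coarse-grained field} we mean any smooth divergence-free $\bar B$ on $[0,\infty)\times\bar\Omega$ that satisfies \eqref{bc}.

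\begin{thm}[$H$-principle]\label{thm:h}
Let $\bar u\in X$, let $(I_j)$ be a partition of $(0,\infty)$ into bounded intervals of positive length, and let $p_j,m_j\geq1$ and $\delta_j>0$. There is $u\in X$ with the following property. For every coarse-grained field $\bar B$ and every $\epsilon\geq0$ there is an interior solution $B^\epsilon\in Y$ with datum $\bar B(0)$ such that, for all $j$,
\begin{gather}
\fint_{I_j}\|u-\bar u\|_{W^{1,p_j}}\dif t
+\Big(\fint_{I_j}\|B^\epsilon-\bar B\|_{C^{m_j}}^{p_j}\dif t\Big)^{1/p_j}\leq\delta_j,\label{h:strong}\\
|\langle B^\epsilon(t)-\bar B(t),\psi\rangle|\leq\delta_j\|\nabla\times\psi\|_{L^\infty}
\qquad\text{for a.e. }t\in I_j\text{ and all }\psi\in C^1.\label{h:weak}
\end{gather}
Moreover, $B^\epsilon$ is a weak solution provided that
\begin{equation}\label{flux}
\langle\bar B(t),h\rangle\text{ is constant in time for every }h\in\mathcal{H}.
\end{equation}
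\end{thm}
\begin{proof}
See Section~\ref{sec:proof:h}.
\end{proof}

In \cite[Theorem 1.7]{DFLM} the field $\bar u$ is smooth, $0<\epsilon\leq1$, and $u$ depends on $\bar B$. Estimate \eqref{h:weak} is additional.

\begin{Rem}[Multiply connected domains]\label{rem:flux}
Condition \eqref{flux} is empty if $\Omega$ is simply connected. It is not stated in \cite{DFLM}, but it cannot be dropped when the test functions are unrestricted on $\partial\Omega$. Indeed, taking $\varphi=\eta(t)h$ in \eqref{weak} shows that every weak solution conserves $\langle B,h\rangle$. Hence the coarse-grained field $\bar B=th$, with $0\neq h\in\mathcal{H}$, cannot be approximated, and modes with $\lambda_k=0$ cannot grow. On such domains the $H$-principle of \cite{DFLM} must therefore be read either with \eqref{flux} or with interior solutions. Theorem~\ref{thm:h} covers both readings.
\end{Rem}

\subsubsection{Comparison with earlier proofs}
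The proof in \cite[Sections 2--4]{DFLM}, the only one we know of, adapts the convex integration schemes of Modena--Sz\'ekelyhidi \cite{MS} and Cheskidov--Luo \cite{CL}. It iterates the velocity together with $\epsilon$-dependent families of magnetic fields and defects. Each step involves four oscillation and concentration parameters and a pair of H\"older exponents, tied by three competing inequalities. Two observations remove most of this work.

\begin{enumerate}[(i)]
\item \emph{The equation is linear in $B$.} We isolate an approximate solvability property of the ideal equation and show that a generic $u$ has it. The iteration is then run with $u$ fixed. So there is no uniformity in $\epsilon$ to track and no product of two sequences to pass to the limit. Since defects need only be integrable, there is no boundary cutoff error either.
\item \emph{Speeding up the ideal flow costs nothing in $L^1_t$.} We use pulses of duration $\tau$, in which the velocity has size $\tau^{-1}$ and the size of the magnetic field does not depend on $\tau$. No estimate deteriorates as $\tau\to0$, so space and time decouple and the parameters are simply chosen one after the other.
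\end{enumerate}
What remains is one computation in space (Lemma~\ref{lemma:layers}) and one in time (Proposition~\ref{prop:pulses}). They involve no intersection or incompressibility corrector errors, and no improved H\"older inequality. Theorem~\ref{thm:turbulent} needs no bound on the eigenvalues.

Several ingredients are borrowed. The building blocks are the intermittent shear flows of Beekie, Buckmaster and Vicol \cite{BBV} with the explicit potentials of \cite{DFLM}, normalized differently. Concentration in time, the temporal corrector, the use of different times for different directions, and velocity perturbations whose amplitude ignores the defect all come from \cite{CL}. Brief rapid motions that outrun diffusion are an old device in dynamo theory \cite{Backus}. Baire's theorem is a standard tool in convex integration \cite{DS}, and Sattig and Sz\'ekelyhidi \cite{SS} brought it to intermittent schemes. They apply it in a completed space of subsolutions, whereas we apply it to the velocity alone. The series in Section~\ref{sec:dynamos} is the successive approximation argument of Banach and Schauder.

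\medskip

\textbf{Organization of the paper.} Section~\ref{sec:layers} contains the spatial construction and defines flexible velocities. Section~\ref{sec:ideal} shows that they are generic. Section~\ref{sec:dynamos} adds the diffusion and proves the three theorems, and Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Shear layers and the linear scheme}\label{sec:layers}

\subsection{Building blocks}
Up to a gradient and a small error, any force pointing along a coordinate axis is the electromotive force of a small velocity and a magnetic field with small potential.

\begin{lemma}[Shear layers]\label{lemma:layers}
Let $F=fe_k$, where $f\in C_c^\infty(\Omega)$ and $k\in\{1,2,3\}$. There are vector fields $v_n,a_n$ and functions $\pi_n$, all in $C_c^\infty(\Omega)$, such that $\nabla\cdot v_n=0$ and, as $n\to\infty$,
\begin{gather}
\|v_n\|_{W^{1,p}}\to0\quad\text{for all }p<\infty,
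\qquad\qquad\|a_n\|_{L^1}\to0,\label{layers:small}\\
\|v_n\times(\nabla\times a_n)-\nabla\pi_n-F\|_{L^1}\to0,
\qquad\qquad
\|v_n\times(\nabla\times a_n)\|_{L^1}\to\|F\|_{L^1}.\label{layers:force}
\end{gather}
\end{lemma}

\begin{proof}
After a cyclic permutation of the coordinates, $k=3$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\supp f$, and $\Phi\in C_c^\infty((0,1))$ with $\int(\Phi')^2=1$. For $n\geq2$, let $\Phi_n$ be the $\frac1n$-periodic function of $x_3$ that equals $\Phi(n^2x_3)$ on $[0,\frac1n]$. Define
\[
v_n:=-\frac{\log n}{n^4}\,\nabla\times(\chi\Phi_ne_2),
\qquad\qquad
a_n:=\frac{n}{\log n}\,f\Phi_ne_1.
\]
Both fields are supported in a set of measure $O(1/n)$. Since the $r$th derivative of $\Phi_n$ is $O(n^{2r})$, we have $|v_n|+|\nabla v_n|=O(\log n)$ and $|a_n|=O(n/\log n)$. This gives \eqref{layers:small}.

Near $\supp f$ we have $v_n=n^{-4}(\log n)\Phi_n'e_1$. Therefore, with $q_n:=n^{-3}(\Phi_n')^2$,
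\begin{equation}\label{layers:product}
v_n\times(\nabla\times a_n)
=n^{-3}\Phi_n'\,\big(0,\ \partial_2(f\Phi_n),\ \partial_3(f\Phi_n)\big)
=q_nF+O(1/n)
\end{equation}
uniformly in $\Omega$. The function $q_n$ is nonnegative and has mean $1$ over each period. Hence $H_n(x_3):=\int_0^{x_3}(q_n-1)\dif s$ satisfies $|H_n|\leq1/n$. Setting $\pi_n:=fH_n$, we obtain
\[
q_nF-\nabla\pi_n-F=-H_n\nabla f,
\qquad\qquad
\int_\Omega(q_n-1)|f|\dif x=-\int_\Omega H_n\,\partial_3|f|\dif x,
\]
where we used that $|f|$ is Lipschitz with compact support. Both right-hand sides are $O(1/n)$, so \eqref{layers:force} follows from \eqref{layers:product}.
\end{proof}

\subsection{The linear scheme}
If we look for a solution of the form $B=\bar B+\nabla\times A$, it is enough to solve
\[
\partial_tA-u\times(\nabla\times A)+\epsilon\nabla\times\nabla\times A-\nabla\pi=R,
\]
where $\pi$ is arbitrary and the \emph{defect} $R$ measures the failure of $\bar B$ to solve \eqref{dynamo}. We want $\nabla\times A$ to be small in $L^m_tC^m$. The diffusion term is then automatically small in $L^1_{t,x}$, so approximate solutions can ignore it.

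Let $I$ be a bounded open interval, and abbreviate $\|\cdot\|_1:=\|\cdot\|_{L^1(I\times\Omega)}$. For $m\in\N$ we set
\[
[A]_m:=\sup_{t\in I}\|A(t)\|_{L^1}+\Big(\fint_I\|\nabla\times A\|_{C^m}^m\dif t\Big)^{1/m}.
\]
By Jensen's inequality, these norms are nondecreasing in $m$.

\begin{defi}[Flexible velocities]\label{def:flexible}
Given $R\in L^1(I\times\Omega)$ and $m\in\N$, let $\mathcal{U}(R,m)$ be the set of $u\in X(I)$ for which there are a vector field $A$ and a function $\pi$, both in $C_c^\infty(I\times\Omega)$, with
\begin{subequations}\label{flex}
\begin{align}
[A]_m&<1/m,\label{flex:a}\\
\|\partial_tA-u\times(\nabla\times A)-\nabla\pi-R\|_1&<1/m,\label{flex:b}\\
\|u\times(\nabla\times A)\|_1&<3\|R\|_1+1/m.\label{flex:c}
\end{align}
\end{subequations}
We call $u$ \emph{flexible} if it belongs to $\mathcal{U}(R,m)$ for all $R$ and $m$.
\end{defi}

\section{Ideal pulses}\label{sec:ideal}

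In this section we show that most velocities are flexible. The diffusivity plays no role here.

\begin{prop}\label{prop:pulses}
For all $R\in C_c^\infty(I\times\Omega)$ and $m\in\N$, the set $\mathcal{U}(R,m)$ is dense in the Fr\'echet space $X(I)$.
\end{prop}
\begin{proof}
See Sections~\ref{sec:perturbation} and~\ref{sec:proof:pulses}.
\end{proof}

\begin{thm}[Generic flexibility]\label{thm:generic}
The flexible velocities form a residual, and hence dense, subset of $X(I)$.
\end{thm}
\begin{proof}
Each $\mathcal{U}(R,m)$ is open, because for fixed $A$ and $\pi$ the left-hand sides of \eqref{flex} are continuous in $u\in L^1(I\times\Omega)$. Let $\mathcal{D}\subset C_c^\infty(I\times\Omega)$ be countable and dense in $L^1(I\times\Omega)$. By Proposition~\ref{prop:pulses} and Baire's theorem, the intersection of the sets $\mathcal{U}(R',m)$ over $R'\in\mathcal{D}$ and $m\in\N$ is a dense $G_\delta$. Its elements are flexible, since $\mathcal{U}(R',4m)\subset\mathcal{U}(R,m)$ whenever $\|R-R'\|_1<1/(4m)$.
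\end{proof}

\subsection{The perturbation $(w,A,\pi)$}\label{sec:perturbation}
Fix $R$ and $m$ as in Proposition~\ref{prop:pulses}, as well as $u\in X(I)$ and $p<\infty$. We need a field $w$, arbitrarily small in $L^1(I;W^{1,p})$, such that $u+w\in\mathcal{U}(R,m)$. It will depend on three parameters $N$, $n$ and $\tau$.

Divide $I$ into $N$ equal intervals, and split $R$ on each of them into its three components. This gives $R=\sum_{i=1}^{3N}R_i$ almost everywhere, where $R_i$ points along a coordinate axis and vanishes for $t$ outside one of the intervals, which we call $J_i$. Set
\begin{equation}\label{def:F}
F_i:=\int_IR_i\dif t\in C_c^\infty(\Omega),
\qquad\text{so that}\qquad
\sum_i\|F_i\|_{L^1}\leq3\|R\|_1.
\end{equation}
Let $(v^i,a^i,\pi^i)$ be the $n$th triple that Lemma~\ref{lemma:layers} provides for $F_i$.

Next, fix nonnegative $\rho,\beta\in C_c^\infty((-1,1))$ with $\int\rho=1$ and $\beta=1$ on $\supp\rho$. Choose $3N$ distinct times $t_i$, with $t_i$ in the interior of $J_i$, and put
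\[
\rho_i(t):=\frac1\tau\,\rho\Big(\frac{t-t_i}{\tau}\Big),
\qquad\qquad
\beta_i(t):=\beta\Big(\frac{t-t_i}{\tau}\Big).
\]
We take $\tau$ so small that the intervals $[t_i-\tau,t_i+\tau]$ are disjoint and lie in the interiors of the respective $J_i$. Then $\rho_i\beta_i=\rho_i$, and $\rho_i\beta_l=0$ for $l\neq i$. The point of this scaling is that $\|\rho_i\|_{L^1}=1$ and $\|\beta_i'\|_{L^1}=\|\beta'\|_{L^1}$ do not depend on $\tau$. We define
\[
w:=\sum_i\rho_iv^i,
\qquad
A:=S-\sum_i\beta_ia^i,
\qquad
\pi:=\sum_i\rho_i\pi^i,
\qquad
S(t):=\int_{\inf I}^t\Big(R-\sum_i\rho_iF_i\Big)\dif s.
\]
In words, the corrector $S$ trades the defect for impulses $F_i$ at the times $t_i$. Around each $t_i$ we switch on the potential $-a^i$, let the flow $v^i$ act on it to cancel $F_i$, and switch it off.

Each $R_i-\rho_iF_i$ vanishes outside $J_i$ and has zero time integral, so its primitive also vanishes outside $J_i$. At any time at most three of these primitives are nonzero, and $|J_i|=|I|/N$. Thus
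\begin{equation}\label{S}
\sup_{t\in I}\|S(t)\|_{C^{m+1}}\leq C/N.
\end{equation}
Here and in Section~\ref{sec:proof:pulses}, $C$ is independent of $N$, $n$ and $\tau$. The integrand defining $S$ lies in $C_c^\infty(I\times\Omega)$ and has zero time integral. Hence $S$, $w$, $A$ and $\pi$ all lie in $C_c^\infty(I\times\Omega)$. Since $w$ is divergence-free, $u+w\in X(I)$.

\subsection{Proof of Proposition~\ref{prop:pulses}}\label{sec:proof:pulses}
Let
\[
Z:=(u+w)\times(\nabla\times S)-\sum_i\beta_i\,u\times(\nabla\times a^i).
\]
Directly from the definitions,
\begin{align}
(u+w)\times(\nabla\times A)&=Z-\sum_i\rho_i\,v^i\times(\nabla\times a^i),\label{id:product}\\
\partial_tA-\nabla\pi-R&=-\sum_i\beta_i'a^i-\sum_i\rho_i\,(\nabla\pi^i+F_i).\label{id:time}
\end{align}
We write $o(1)$ for any quantity whose absolute value has iterated upper limit zero when first $\tau\to0$, then $n\to\infty$, and finally $N\to\infty$. By \eqref{layers:small} and \eqref{S},
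\begin{align*}
\|w\|_{L^1(I;W^{1,p})}&\leq\sum_i\|v^i\|_{W^{1,p}}=o(1),\\
[A]_m&\leq\frac CN+C\sum_i\Big(\|a^i\|_{L^1}+\tau^{1/m}\|\nabla\times a^i\|_{C^m}\Big)=o(1),\\
\|Z\|_1&\leq\frac CN\|u+w\|_1+C\sum_i\|\nabla\times a^i\|_{L^\infty}\int_{t_i-\tau}^{t_i+\tau}\|u\|_{L^1}\dif t=o(1).
\end{align*}
Subtracting \eqref{id:product} from \eqref{id:time} and using Lemma~\ref{lemma:layers}, we bound the left-hand side of \eqref{flex:b}, for the velocity $u+w$, by
\[
\sum_i\|v^i\times(\nabla\times a^i)-\nabla\pi^i-F_i\|_{L^1}+C\sum_i\|a^i\|_{L^1}+\|Z\|_1=o(1).
\]
Finally, \eqref{id:product}, \eqref{layers:force} and \eqref{def:F} give
\[
\|(u+w)\times(\nabla\times A)\|_1\leq\sum_i\|F_i\|_{L^1}+o(1)\leq3\|R\|_1+o(1).
\]
Choosing $N$ large, then $n$ large, and then $\tau$ small, we obtain \eqref{flex} for $u+w$, with $w$ as small as we wish.\qed

\section{Fast and turbulent dynamos}\label{sec:dynamos}

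For a flexible velocity, every integrable defect can be removed exactly, whatever the diffusivity.

\begin{prop}\label{prop:exact}
Let $u\in X(I)$ be flexible, and let $\epsilon\geq0$, $R\in L^1(I\times\Omega)$, $m\in\N$ and $\delta>0$. There is $b\in Y(I)$ with
\begin{equation}\label{exact:bounds}
\Big(\fint_I\|b\|_{C^m}^m\dif t\Big)^{1/m}\leq\delta,
\qquad\qquad
\|u\times b\|_1\leq3\|R\|_1+\delta,
\end{equation}
such that
\begin{equation}\label{exact:eq}
W_I(b;\varphi)=-\int_I\langle R,\nabla\times\varphi\rangle\dif t
\qquad\text{for all }\varphi\in C^\infty(\bar I\times\bar\Omega).
\end{equation}
Moreover, for a.e.~$t$, the field $b(t)$ vanishes on $\partial\Omega$ with all its derivatives, and
\begin{equation}\label{exact:weak}
|\langle b(t),\psi\rangle|\leq\delta\|\nabla\times\psi\|_{L^\infty}\qquad\text{for all }\psi\in C^1.
\end{equation}
\end{prop}

\begin{proof}
Take integers $m\leq M_0<M_1<\dots$ with $\sigma:=\sum_n1/M_n\leq\delta$, and set $R_0:=R$. Given $R_n$, let $A_n$ and $\pi_n$ be provided by $u\in\mathcal{U}(R_n,M_n)$, and define
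\begin{equation}\label{recursion}
b_n:=\nabla\times A_n,
\qquad
R_{n+1}:=R_n-\big(\partial_tA_n-u\times b_n+\epsilon\nabla\times b_n-\nabla\pi_n\big).
\end{equation}
By \eqref{flex:b} and \eqref{flex:a},
\[
\|R_{n+1}\|_1\leq1/M_n+\epsilon\|\nabla\times b_n\|_1\leq C/M_n,
\]
where $C$ depends only on $\epsilon$, $I$ and $\Omega$. Consequently, \eqref{flex:a} and \eqref{flex:c} yield
\[
\sum_n[A_n]_m\leq\sigma,
\qquad\qquad
\sum_n\|u\times b_n\|_1\leq3\|R\|_1+(3C+1)\sigma.
\]
Also $\sum_n[A_n]_k<\infty$ for every $k$, because $[A_n]_k<1/M_n$ as soon as $M_n\geq k$.

It follows that $b:=\sum_nb_n$ converges absolutely in every $L^k(I;C^k)$, and hence in every $C^k$ for a.e.~$t$. In particular $u\times b=\sum_nu\times b_n$, and this series converges in $L^1(I\times\Omega)$. This gives \eqref{exact:bounds} if the $M_n$ are chosen with $(3C+1)\sigma\leq\delta$. Since each $A_n$ has compact support, $b(t)$ vanishes to all orders on $\partial\Omega$, and $\langle b(t),\psi\rangle=\sum_n\langle A_n(t),\nabla\times\psi\rangle$. This proves \eqref{exact:weak}.

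Finally, we test the second identity in \eqref{recursion} with $\nabla\times\varphi$ and integrate by parts. The gradient drops out and there are no boundary terms, so
\[
W_I(b_n;\varphi)=\int_I\langle R_{n+1}-R_n,\nabla\times\varphi\rangle\dif t.
\]
The sum over $n$ telescopes to \eqref{exact:eq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:h}}\label{sec:proof:h}
We use the classical existence of vector potentials \cite[Theorems 3.12 and 3.17]{ABDG}: there is a bounded linear map $\mathcal{P}:L^2_\sigma\to H^1(\Omega)$ such that $\nabla\times\mathcal{P}G=G$ for all $G$, and $\mathcal{P}G\times\nu=0$ on $\partial\Omega$ whenever $G\perp\mathcal{H}$.

\smallskip
\emph{The partition.} After halving $\delta_j$, it suffices to bound each of the two terms in \eqref{h:strong} by $\delta_j$. Such bounds pass from the pieces of an interval to the whole interval, and from larger exponents to smaller ones, up to constants that can be absorbed in $\delta_j$. Cutting the intervals at the points $2^i$, $i\in\mathbb{Z}$, discarding endpoints and relabelling, we may therefore assume that the $I_j$, $j\in\N$, are open and that
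\[
\sup I_j\leq2\inf I_j,\qquad p_j=m_j\in\N,\qquad m_j\geq j,\qquad\delta_j\leq2^{-j}.
\]
The intervals that meet $(0,T)$ now lie in $(0,2T)$. Hence, for any measurable $g\geq0$,
\begin{equation}\label{gluing}
\fint_0^Tg\dif t\leq2\sup\Big\{\fint_{I_j}g\dif t\,:\,I_j\subset(0,2T)\Big\}.
\end{equation}
If the averages $\fint_{I_j}g$ are finite and tend to zero as $j\to\infty$, then the right-hand side is finite and tends to zero as $T\to0$.

\smallskip
\emph{The velocity.} By Theorem~\ref{thm:generic}, we can choose $u$ on each $I_j$ to be flexible and to satisfy $\fint_{I_j}\|u-\bar u\|_{W^{1,p_j}}\dif t\leq\delta_j$. Applying \eqref{gluing} to $g=\|u-\bar u\|_{W^{1,p}}$ for each $p<\infty$, we see that $u\in X$.

\smallskip
\emph{The magnetic field.} Given $\bar B$ and $\epsilon$, set
\[
R:=u\times\bar B-\epsilon\nabla\times\bar B-\mathcal{P}\partial_t\bar B\in L^1_tL^1.
\]
An integration by parts gives
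\begin{equation}\label{defect}
W_{(0,\infty)}(\bar B;\varphi)+\langle\bar B(0),\varphi(0)\rangle=\int_0^\infty\langle R,\nabla\times\varphi\rangle\dif t
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\Omega)$. Under \eqref{flux} we have $\mathcal{P}\partial_t\bar B\times\nu=0$, and then \eqref{defect} holds for all $\varphi\in C_c^\infty([0,\infty)\times\bar\Omega)$.

Define $b$ on each $I_j$ by Proposition~\ref{prop:exact}, with $m=m_j$ and $\delta=\delta_j$, and let $B^\epsilon:=\bar B+b$. The boundary conditions \eqref{bc} and the estimates \eqref{h:strong} and \eqref{h:weak} hold by construction. Applying \eqref{gluing} to $g=\|b\|_{C^k}^k$ for each $k\in\N$, we find that $B^\epsilon\in Y$ and that $\fint_0^T\|B^\epsilon-\bar B(0)\|_{L^2}\dif t\to0$ as $T\to0$. By \eqref{exact:bounds},
\[
\|u\times b\|_{L^1((0,T)\times\Omega)}\leq3\|R\|_{L^1((0,2T)\times\Omega)}+1,
\]
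so $u\times B^\epsilon\in L^1_tL^1$. We may thus sum \eqref{exact:eq} over the intervals $I_j$. Adding the result to \eqref{defect} gives \eqref{weak}.\qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:turbulent}}\label{sec:proof:main}
Let $u$ be given by Theorem~\ref{thm:h} with $\bar u=0$, $I_j=(j-1,j]$, $p_j=m_j=1$ and $\delta_j=1/j$.

For Theorem~\ref{thm:main}, let $\psi$ be the curl of a field in $C_c^\infty(\Omega)$, normalized so that $\|\psi\|_{L^2}=1$. Then $\psi\perp\mathcal{H}$, so the coarse-grained field
\[
\bar B(t):=\big(\sqrt{2\Gamma(t)}+\|\nabla\times\psi\|_{L^\infty}\big)\psi
\]
satisfies \eqref{flux}. By \eqref{h:weak}, the corresponding weak solutions obey
\[
\|B^\epsilon(t)\|_{L^2}\geq\langle B^\epsilon(t),\psi\rangle\geq\sqrt{2\Gamma(t)}\qquad\text{for a.e. }t>0.
\]
The choice $\Gamma(t)=e^{t^2}$ gives $\bar\gamma(\epsilon)=\infty$.

For Theorem~\ref{thm:turbulent}, take
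\[
\bar B(t):=\sqrt{2\Gamma(t)}\sum_{k\in K}c_kB_k,
\qquad\qquad
c_k:=2^{-k}\|B_k\|_{C^k}^{-1}.
\]
The series converges in every $C^m$, so $\bar B$ is a coarse-grained field. It satisfies \eqref{flux} if $\lambda_k>0$ for all $k\in K$. By \eqref{h:weak},
\[
\big|\langle B^\epsilon(t),B_k\rangle-\mathbf{1}_K(k)\,c_k\sqrt{2\Gamma(t)}\big|\leq\frac1t\|\nabla\times B_k\|_{L^\infty}
\]
for a.e.~$t>0$ and all $k$, which gives both limits.\qed

\section{Conclusion}\label{sec:conclusion}

Each of the two excluded endpoints is visible at a single place in the proof. The restriction to finite $p$ for the velocity is used only through $n^{-1/p}\log n\to0$ in Lemma~\ref{lemma:layers}. The finite time integrability of the magnetic field is used only through $\tau^{1/m}\to0$ in Section~\ref{sec:proof:pulses}.

The growth is a manifestation of nonuniqueness. For the same velocity and the same datum, Theorem~\ref{thm:h} also produces solutions whose modes all stay bounded. The argument therefore says nothing about velocities in $L^1_tW^{1,\infty}$. We have also not treated the separate results of \cite{DFLM} on ideal solutions that are bounded in time and on the geometric transport equation.

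\end{document}
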